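\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Eb}{\overline{E}}
\DeclareMathOperator{\htop}{h_{top}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Degeneration along internal sequences]{A short proof of Zhang's degeneration theorem for Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhang proved that along an internal sequence of Hitchin representations, all closed curves other than multiples of the pants curves become uniformly long, and the topological entropy tends to $0$. We deduce this theorem from a compactness argument for one positive quadruple of flags and the summation of a geometric series.
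\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Gamma$ be the fundamental group of a closed oriented surface $S$ of genus $g\geq 2$. Composing the holonomy of a hyperbolic metric on $S$ with the irreducible representation $PSL(2,\R)\to PSL(n,\R)$ gives a point of the $PSL(n,\R)$ character variety of $\Gamma$. The component containing this point is the \emph{Hitchin component} $Hit_n(S)$, which Hitchin \cite{Hit} showed to be a cell.

Fix a pants decomposition $\Pc$ of $S$. Starting from the coordinates of Fock-Goncharov \cite{FG} and Bonahon-Dreyer \cite{BD}, Zhang \cite{Zha2} parameterized $Hit_n(S)$ by the eigenvalues of the curves of $\Pc$, by gluing parameters along these curves, and by $(n-1)(n-2)$ \emph{internal parameters} for each pair of pants. He called a sequence \emph{internal} if the logarithmic eigenvalue gaps of the curves of $\Pc$ stay between two positive constants while the internal parameters of every pair of pants diverge (see Definition \ref{def:internal}). The gluing parameters are unrestricted.

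For $\rho$ in $Hit_n(S)$ and $X$ in $\Gamma$, let $\lambda_1(X)\geq\dots\geq\lambda_n(X)$ be the logarithms of the moduli of the eigenvalues of $\rho(X)$, and put $l_\rho(X):=\lambda_1(X)-\lambda_n(X)$. These lengths are the periods of a flow on $T^1S$ constructed by Labourie \cite{Lab3}. The topological entropy of that flow is their exponential growth rate (see \cite[Section 1]{Zha2}),
\[\htop(\rho)=\limsup_{R\to\infty}\frac1R\log\big|\{[X]:l_\rho(X)<R\}\big|,\]
where $[X]$ runs over the conjugacy classes of $\Gamma$. Our purpose is to give a short proof of the main theorem of \cite{Zha2}.

\begin{thm}[Zhang]\label{thm:main}
There is a continuous function $\Theta:Hit_n(S)\to\R^+$ such that:
\begin{enumerate}
\item $l_\rho(X)\geq\Theta(\rho)$ whenever $X\in\Gamma$ does not represent a multiple of a curve of $\Pc$;
\item $\Theta(\rho_i)\to\infty$ along every internal sequence $\{\rho_i\}_{i=1}^\infty$.
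\end{enumerate}
Moreover, $\htop(\rho_i)\to0$ along every internal sequence.
\end{thm}

The proof uses less than the stated hypothesis. No lower bound on the individual eigenvalue gaps is needed. For (2) it is enough that the lengths $l_{\rho_i}$ of the curves of $\Pc$ are bounded above, and for the entropy that they are also bounded away from $0$.

The case $n=3$ was first proved in \cite{Zha1}, and Nie \cite{Nie} found related families of convex projective structures. Martone-Zhang \cite{MZ} later used geodesic currents to bound the entropy in terms of the systole and the panted systole, for a large class of representations. Their inequality takes the growth of lengths as an input, so it does not replace the proof of (2). For convex projective pairs of pants, Camacho-Cadena \cite{Cam} proved that the trace of a figure eight curve is proper when the boundary data are fixed, and Lejtreger-Lema \cite{LL} estimated the entropy along certain other degenerations.

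The argument has three steps. First, we multiply the cross ratios attached to all the Grassmannians of $\R^n$. The product detects the transversality of complete flags, and it defines a geodesic current. Triangulate each pair of pants by two ideal triangles. Let $K(\rho)$ be the least mass of the set of geodesics separating two opposite sides of a quadrilateral formed by adjacent triangles. Second, we cut each closed geodesic into pieces, called passages, of weight at least $K(\rho)$. This gives (1) with $\Theta=K/(3n^2)$. Third, we let $\rho$ degenerate. If $K$ stays bounded, total positivity forces the flags at the vertices of some quadrilateral to subconverge, and a one-line identity shows that the limit is nondegenerate. This gives (2). The entropy is then bounded by summing over words in the passages.

The triangulation, the cutting of a geodesic at its binodal edges into pieces that overlap at most three times, and the distinction between crossing and winding all come from \cite{Zha2}. The passage from positive cross ratios to Bonahon's geodesic currents \cite{Bon} is due to Hamenst\"adt \cite{Ham}, and for Hitchin representations to Labourie \cite{Lab2} and Martone-Zhang \cite{MZ}. Estimating lengths by means of the current is also the method of \cite{MZ}. There are three simplifications here. The compactness argument of Theorem \ref{thm:K} replaces the projections of the Frenet curve and the case analysis of diverging coordinates in \cite{Zha2}. An application of Jensen's inequality (Lemma \ref{lem:sum}) replaces the mesh and the winding estimates. Finally, recording $\Gamma$-orbits of passages makes the injectivity of the coding immediate (Lemma \ref{lem:coding}). We use no result of \cite{Zha1}, \cite{Zha2} or \cite{MZ}. The inputs are the existence and positivity of the limit curve and Fischer's determinant inequality.

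Section \ref{sec:flags} treats positive flags and the current. Section \ref{sec:pants} recalls the triangulation and the internal parameters, and defines $K$. Section \ref{sec:lengths} contains the lower bound for lengths, and Section \ref{sec:degeneration} completes the proof.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positive configurations of flags}\label{sec:flags}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $S$ carries a fixed hyperbolic metric and $\D$ is its universal cover. We write $\{x,y\}$ for the unoriented geodesic of $\D$ with endpoints $x,y\in\partial\D$.

\subsection{Total positivity and the limit curve}

For a complete flag $F$ in $\R^n$, let $F^{(k)}$ denote its $k$-dimensional subspace. Two flags $F,G$ are \emph{transverse} if $F^{(k)}+G^{(n-k)}=\R^n$ for all $k$. A triple $(F,G,H)$ is \emph{generic} if $F^{(x)}+G^{(y)}+H^{(z)}=\R^n$ for all $x,y,z\geq0$ with $x+y+z=n$.

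\begin{notation}
Let $E^{(k)}$ be the span of the first $k$ standard basis vectors, and $\Eb^{(k)}$ the span of the last $k$. Let $U^+$ (respectively $U^-$) be the closed set of unipotent upper (respectively lower) triangular matrices all of whose minors are non-negative. Thus $U^+$ fixes $E$ and $U^-$ fixes $\Eb$.
\end{notation}

\begin{thm}[Labourie, Fock-Goncharov]\label{thm:positive}
Let $\rho\in Hit_n(S)$. For $X\neq\id$, the eigenvalues of $\rho(X)$ are real and have distinct moduli. There is a continuous $\rho$-equivariant map $\xi$ from $\partial\D$ to the space of complete flags which sends the attracting and repelling fixed points of each $X\neq\id$ to the attracting and repelling flags of $\rho(X)$. If $a,c,b,d\in\partial\D$ are distinct and in this cyclic order, then in a suitable basis of $\R^n$,
\begin{equation}\label{eq:normal}
\xi(a)=E,\qquad \xi(b)=\Eb,\qquad \xi(c)=u\Eb,\qquad \xi(d)=v^{-1}E,
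\end{equation}
where $u\in U^+$, $v\in U^-$, and $u_{k,k+1}=1$ and $v_{k+1,k}>0$ for all $k$.
\end{thm}

See \cite{Lab1} and \cite[Theorem 1.15]{FG}. Positivity is usually stated with $\xi(c)=u\Eb$ and $\xi(d)=w^{-1}\Eb$, where $u,w$ lie in the totally positive part $U^+_{>0}$ of $U^+$. To obtain (\ref{eq:normal}), use Lusztig's equality $U^+_{>0}\Eb=U^-_{>0}E$ \cite[Theorem 8.7]{Lus} and the fact that conjugation by $\mathrm{diag}(1,-1,1,\dots)$ maps $U^\pm_{>0}$ onto $(U^\pm_{>0})^{-1}$. The same conjugation shows that the direction of the cyclic order is irrelevant. Rescaling the basis vectors by positive numbers makes $u_{k,k+1}=1$.

The next lemma is standard in total positivity. Its proof uses \emph{Fischer's inequality}: if a square matrix $M$ has only non-negative minors and is partitioned into $2\times2$ blocks with square diagonal blocks $M'$ and $M''$, then $\det M\leq\det M'\det M''$ (see \cite[Chapter II]{GK} or \cite{ES}).

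\begin{lem}\label{lem:unipotent}
Let $u\in U^+$.
\begin{enumerate}
\item For $i<j$ we have $0\leq u_{ij}\leq u_{i,i+1}u_{i+1,i+2}\cdots u_{j-1,j}$.
\item If $u\Eb$ is transverse to $\Eb$, then $(E,\Eb,u\Eb)$ is generic.
\end{enumerate}
Reversing the order of the basis gives the same statements for $U^-$, with $E$ and $\Eb$ exchanged.
\end{lem}

\begin{proof}
(1) For $i<j-1$, the minor with rows $i,j-1$ and columns $j-1,j$ gives $u_{ij}\leq u_{i,j-1}u_{j-1,j}$. Now induct on $j$.

(2) Let $x+y+z=n$, and let $M$ be the submatrix of $u$ formed by the first $x+z$ rows and the last $x+z$ columns. Transversality gives $\det M>0$. By Fischer's inequality, the lower right $z\times z$ block of $M$ is invertible. This block represents the projection of $u\Eb^{(z)}$ to $\R^n/(E^{(x)}+\Eb^{(y)})$.
\end{proof}

\subsection{Cross ratio}

Inside wedge products and norms, $F^{(k)}$ stands for a unit vector of $\bigwedge^k\R^n$ representing that subspace. For flags $F,G$ and $h\in PSL(n,\R)$, set
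\[\Delta(F,G):=\prod_{k=1}^{n-1}\big|F^{(k)}\wedge G^{(n-k)}\big|,\qquad J(h,F):=\prod_{k=1}^{n-1}\big\|hF^{(k)}\big\|.\]
The function $\Delta$ is continuous and symmetric, and it is positive exactly on transverse pairs. Given $\rho$, abbreviate $\Delta(x,y):=\Delta(\xi(x),\xi(y))$ and $J(X,x):=J(\rho(X),\xi(x))$. Directly from the definitions,
\begin{equation}\label{eq:cocycle}
\Delta(Xx,Xy)=\frac{\Delta(x,y)}{J(X,x)J(X,y)},\qquad J(XY,x)=J(X,Yx)J(Y,x).
\end{equation}

We will work with the length $\Lambda(X):=\sum_{i<j}(\lambda_i(X)-\lambda_j(X))$. It satisfies $\Lambda(X^k)=|k|\Lambda(X)$ and
\begin{equation}\label{eq:compare}
l_\rho(X)\leq\Lambda(X)\leq n^2\,l_\rho(X).
\end{equation}
Since $\sum_i\lambda_i=0$, we have $\Lambda=2\sum_{k=1}^{n-1}(\lambda_1+\dots+\lambda_k)$. Hence, at the attracting and repelling fixed points $x^+$ and $x^-$ of $X$,
\begin{equation}\label{eq:fixed}
J(X,x^\pm)=e^{\pm\Lambda(X)/2}.
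\end{equation}

\begin{definition}
Let $f,f'$ be geodesics whose closures in $\D\cup\partial\D$ are disjoint. Write $f=\{a,c\}$ and $f'=\{b,d\}$ with $a,c,b,d$ in cyclic order, and put
\[m(f,f'):=\log\frac{\Delta(a,b)\Delta(c,d)}{\Delta(a,c)\Delta(b,d)}.\]
For geodesics with a common endpoint, put $m(f,f'):=0$.
\end{definition}

Each multivector occurs once in the numerator and once in the denominator. So $m$ can be computed with arbitrary representatives and in any basis. Its positivity is known in much greater generality \cite{MZ,BGLPW}, but we need an explicit bound.

\begin{lem}\label{lem:CB}
In the notation of (\ref{eq:normal}),
\[m(\{a,c\},\{b,d\})\geq\sum_{k=1}^{n-1}\log(1+v_{k+1,k})>0.\]
\end{lem}

\begin{proof}
Use the representatives $E^{(k)}$, $\Eb^{(k)}$, $u\Eb^{(k)}$ and $v^{-1}E^{(k)}$. The factors coming from the pairs $(a,b)$, $(a,c)$ and $(b,d)$ all equal $1$. The remaining factors are
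\[\big|v^{-1}E^{(k)}\wedge u\Eb^{(n-k)}\big|=\det (vu)_{I,I}=\sum_{I'}\det v_{I,I'}\det u_{I',I},\qquad I=\{k+1,\dots,n\},\]
by the Cauchy-Binet formula. All terms are non-negative. The term $I'=I$ is $1$, and the term $I'=\{k,k+2,\dots,n\}$ is $v_{k+1,k}u_{k,k+1}=v_{k+1,k}$.
\end{proof}

\subsection{The geodesic current}

A geodesic \emph{separates} $f$ from $f'$ if $f$ and $f'$, with their endpoints, lie strictly on opposite sides of it. The following construction is that of \cite{Ham,MZ}.

\begin{lem}\label{lem:current}
There is a $\Gamma$-invariant Borel measure $\mu$ on the space of geodesics of $\D$ with the following properties.
\begin{enumerate}
\item If $f$ and $f'$ do not cross, the set of geodesics separating them has mass $m(f,f')$.
\item If $X\neq\id$, every Borel fundamental domain for the action of $\langle X\rangle$ on the geodesics crossing the axis of $X$ has mass $\Lambda(X)$.
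\end{enumerate}
\end{lem}

\begin{proof}
The geodesics separating $\{a,c\}$ from $\{b,d\}$ form the product of arcs $(c,b)\times(d,a)$, and $m$ is the mixed increment of the continuous function $\log\Delta$ over this rectangle. These increments are positive by Lemma \ref{lem:CB}. They therefore define a Lebesgue-Stieltjes measure $\mu$ which satisfies (1) and gives no mass to the boundaries of rectangles. It is invariant because $m$ is.

All fundamental domains in (2) have the same mass. Up to its boundary, one of them is the rectangle given by $(a,c,b,d)=(x^-,z,Xz,x^+)$, for any $z\neq x^\pm$. By (\ref{eq:cocycle}) and (\ref{eq:fixed}), its mass is $\log\big(J(X,x^+)/J(X,x^-)\big)=\Lambda(X)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariants of a pair of pants}\label{sec:pants}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The ideal triangulation}\label{sec:triangulation}

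We use the spiralling triangulation of \cite[Section 3.2]{Zha2}. For each pair of pants $P$, choose generators $A,B,C$ of $\pi_1(P)\subset\Gamma$ with $CBA=\id$ that represent its oriented boundary curves. Let $a,b,c$ be their repelling fixed points, and put
\[d:=Ac=B^{-1}c.\]
The points $a,c,b,d$ are in cyclic order, and the ideal triangles $abc$ and $abd$ project to a triangulation of the interior of $P$. The three triangles adjacent to $abc$ are
\begin{equation}\label{eq:neighbors}
abd,\qquad B(abd),\qquad A^{-1}(abd).
\end{equation}
Permuting $A,B,C$ cyclically does not change the triangulation.

Doing this for every $P$ gives a $\Gamma$-invariant ideal triangulation of $\D$. Its \emph{closed leaves} are the lifts of the curves of $\Pc$, and its \emph{edges} are the sides of the triangles. Every vertex is an endpoint of exactly one closed leaf. Edges have trivial stabilizers in $\Gamma$, and they accumulate only on closed leaves.

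Let $\ell$ be a closed leaf with stabilizer $\langle Y\rangle$. The triangles with a vertex at an endpoint of $\ell$ form two \emph{fans}, one on each side of $\ell$, which together with $\ell$ cover a neighborhood of $\ell$. Each fan is a sequence $(T_k)_{k\in\Z}$ of consecutively adjacent triangles with a common vertex, and $YT_k=T_{k+2}$. The \emph{base} of $T_k$ is its side opposite to that vertex. The bases of a fan cut off consecutive arcs, which fill one of the two components of $\partial\D\setminus\partial\ell$.

\subsection{Internal sequences}

For a generic triple of flags, and $x,y,z\geq1$ with $x+y+z=n$, write $[x,y,z]:=|F^{(x)}\wedge G^{(y)}\wedge H^{(z)}|$, and use the same notation when an index is $0$. The \emph{triangle invariants} are
\[\tau_{x,y,z}(F,G,H):=\log\frac{[x,y-1,z+1]\,[x+1,y,z-1]\,[x-1,y+1,z]}{[x,y+1,z-1]\,[x-1,y,z+1]\,[x+1,y-1,z]}.\]
If $(F,G,H')$ is a second generic triple, with brackets $[\,\cdot\,]'$, the \emph{shear invariants} are
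\[\sigma_{x}(F,G,H,H'):=\log\frac{[x,n-x-1,1]'\,[x-1,n-x,1]}{[x,n-x-1,1]\,[x-1,n-x,1]'},\qquad 1\leq x\leq n-1.\]
Writing $a$ for $\xi(a)$ and so on, the \emph{internal parameters} of $P$ are all the $\tau_{x,y,z}(a,c,b)$, together with the $\tau_{x,y,z}(a,b,d)$ and $\sigma_x(a,b,c,d)$ for $x>1$. We use only that they are independent of the basis of $\R^n$, and continuous on the set where the triples of flags at $abc$ and $abd$ are both generic.

\begin{definition}[\cite{Zha2}]\label{def:internal}
A sequence $\{\rho_i\}_{i=1}^\infty$ in $Hit_n(S)$ is \emph{internal} if
\begin{enumerate}
\item the gaps $\lambda_k-\lambda_{k+1}$ of all curves of $\Pc$ stay in a compact subset of $(0,\infty)$;
\item for each pair of pants, the vector of internal parameters eventually leaves every compact subset of $\R^{(n-1)(n-2)}$.
\end{enumerate}
\end{definition}

\subsection{Crossing a quadrilateral}

Every edge is the diagonal of an ideal quadrilateral made of two adjacent triangles.

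\begin{definition}
Let $K(\rho)$ be the minimum of $m(f,f')$ over all pairs $f,f'$ of opposite sides of such quadrilaterals. Let $L(\rho)$ be the minimum of $\Lambda$ over the curves of $\Pc$.
\end{definition}

There are finitely many such pairs modulo $\Gamma$, so $K>0$ by Lemma \ref{lem:CB}. The flag at a vertex is the repelling flag of the image of a fixed element of $\Gamma$, so it depends continuously on $\rho$. Hence $K$ is continuous on $Hit_n(S)$.

The next identity compares the two pairs of opposite sides. For $n=2$ it is the classical formula for the shears of a hyperbolic pair of pants.

\begin{lem}\label{lem:shear}
In the notation of Section \ref{sec:triangulation},
\begin{align*}
m(\{a,c\},\{b,d\})-m(\{a,d\},\{b,c\})&=\log\frac{\Delta(a,d)\Delta(b,c)}{\Delta(a,c)\Delta(b,d)}\\
&=\frac{\Lambda(A)+\Lambda(B)-\Lambda(C)}2.
\end{align*}
\end{lem}

\begin{proof}
The first equality follows from the definition of $m$. Since $(a,d)=A(a,c)$ and $(b,c)=B(b,d)$, (\ref{eq:cocycle}) shows that the quotient is the reciprocal of
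\[J(A,a)\,J(B,b)\,J(B,Ac)\,J(A,c)=J(A,a)\,J(B,b)\,J(C^{-1},c).\]
Now apply (\ref{eq:fixed}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lengths of closed curves}\label{sec:lengths}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Combinatorial description of closed curves}

\begin{definition}
A \emph{passage} $\alpha=(\ell,T,T')$ consists of a closed leaf $\ell$ and two distinct triangles $T,T'$, each belonging to one of the fans of $\ell$. Its \emph{first edge} is the side of $T$ facing $T'$, and its \emph{last edge} is the side of $T'$ facing $T$. Its \emph{weight} is $w(\alpha):=m(f,f')$, where $f$ and $f'$ are the bases of $T$ and $T'$.

A \emph{chain} for $X\in\Gamma$ is a sequence of passages $\alpha_1,\dots,\alpha_r$, with $r\geq1$, such that the last edge of $\alpha_j$ is the first edge of $\alpha_{j+1}$ for $j=1,\dots,r$, where $\alpha_{r+1}:=X\alpha_1$.
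\end{definition}

\begin{lem}\label{lem:coding}
The sequence of $\Gamma$-orbits of the passages in a chain for $X$ determines the conjugacy class of $X$.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_r$ be a chain for $X$, and let $Y_1\alpha_1,\dots,Y_r\alpha_r$ be a chain for $X'$. For $j<r$, the elements $Y_j$ and $Y_{j+1}$ send the last edge of $\alpha_j$ to the same edge. Edges have trivial stabilizers, so all $Y_j$ equal a single $Y$. Then $YX$ and $X'Y$ both send the first edge of $\alpha_1$ to the last edge of $Y\alpha_r$, so $YX=X'Y$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:chain}
Suppose that $X$ does not represent a multiple of a curve of $\Pc$. Then there is a chain $\alpha_1,\dots,\alpha_r$ for $X$ such that
\[w(\alpha_j)\geq K(\rho)\ \text{ for all }j,\qquad\text{and}\qquad\sum_{j=1}^rw(\alpha_j)\leq3\Lambda(X).\]
\end{prop}

\begin{proof}
Let $\gamma$ be the oriented axis of $X$. Two axes of elements of $\Gamma$ with a common endpoint coincide, so no endpoint of $\gamma$ is a vertex. Thus $\gamma$ crosses two sides of each triangle that it meets. Call their common vertex the \emph{pivot} of the triangle. An edge $e$ crossed by $\gamma$ is \emph{binodal} if its two adjacent triangles have different pivots. In that case, $\gamma$ enters and leaves the quadrilateral with diagonal $e$ through opposite sides, which we call $e^-$ and $e^+$ respectively.

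Near a point where $\gamma$ crosses a closed leaf, the pivot is constant on each side and is an endpoint of that leaf. So the binodal edges meet $\gamma$ in a locally finite set. Moreover, along an interval of $\gamma$ that meets no binodal edge, all pivots are endpoints of a single closed leaf. Since $X$ preserves no closed leaf, binodal edges exist. List them in order as $(e_j)_{j\in\Z}$, so that $Xe_j=e_{j+r}$ for some $r\geq1$.

Let $\ell_j$ be the closed leaf associated to the interval between $e_j$ and $e_{j+1}$. Let $T_j$ be the triangle just before $e_j$, and $T_j'$ the triangle just after $e_{j+1}$. The pivot of the triangle just after $e_j$ is an endpoint of $\ell_j$. It is also the endpoint of $e_j$ that is not the pivot of $T_j$. So $T_j$ lies in a fan of $\ell_j$, with base $e_j^-$. In the same way, $T_j'$ lies in a fan of $\ell_j$, with base $e_{j+1}^+$. Hence $\alpha_j:=(\ell_j,T_j,T_j')$ is a passage with first edge $e_j$, last edge $e_{j+1}$ and weight $m(e_j^-,e_{j+1}^+)$. In particular, $\alpha_1,\dots,\alpha_r$ is a chain for $X$.

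The axis crosses the edges just named in the order
\[e_{j-1}\preceq e_j^-\prec e_j\prec e_j^+\preceq e_{j+1}\prec e_{j+1}^+\preceq e_{j+2}.\]
A geodesic that separates $e_j^-$ from $e_j^+$ therefore separates $e_j^-$ from $e_{j+1}^+$. By Lemma \ref{lem:current}(1), $w(\alpha_j)\geq m(e_j^-,e_j^+)\geq K(\rho)$.

Let $\mu_j$ be the mass of the set of geodesics that cross $\gamma$ in the half-open interval from $e_j$ to $e_{j+1}$. Then $\mu_{j+r}=\mu_j$, and $\mu_1+\dots+\mu_r=\Lambda(X)$ by Lemma \ref{lem:current}(2). A geodesic that separates $e_j^-$ from $e_{j+1}^+$ crosses $\gamma$ between these two edges, so $w(\alpha_j)\leq\mu_{j-1}+\mu_j+\mu_{j+1}$. Summing over $j$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degeneration of lengths and entropy}\label{sec:degeneration}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of (1) and (2) of the main theorem}

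Define
\[\Theta(\rho):=\frac{K(\rho)}{3n^2}.\]
This function is positive and continuous. Part (1) of Theorem \ref{thm:main} follows from Proposition \ref{prop:chain} and (\ref{eq:compare}). Part (2) is the next statement.

\begin{thm}\label{thm:K}
If $\{\rho_i\}_{i=1}^\infty$ is an internal sequence, then $K(\rho_i)\to\infty$.
\end{thm}

\begin{proof}
Suppose not. Along a subsequence, $m(f,f')$ is then bounded for a fixed pair of opposite sides of the quadrilateral formed by the triangle $abc$ of some pair of pants $P$ and one of its neighbors. We claim that, in suitable bases and along a further subsequence, the triples of flags at $abc$ and at each of its three neighbors converge to generic triples. The internal parameters of $P$ then converge along that subsequence, contrary to Definition \ref{def:internal}.

The claim is unchanged by a cyclic permutation of $A,B,C$, so we may assume that the quadrilateral has vertices $a,c,b,d$. The lengths $\Lambda(A),\Lambda(B),\Lambda(C)$ are bounded. By Lemma \ref{lem:shear}, $m(\{a,c\},\{b,d\})$ is therefore bounded, whichever pair of opposite sides we started with.

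Choose bases so that (\ref{eq:normal}) holds for the limit curve $\xi_i$ of $\rho_i$, with matrices $u_i$ and $v_i$. The superdiagonal entries of $u_i$ equal $1$, and the subdiagonal entries of $v_i$ are bounded by Lemma \ref{lem:CB}. By Lemma \ref{lem:unipotent}(1), we may assume that $u_i\to u\in U^+$ and $v_i\to v\in U^-$. The flags at $a,b,c,d$ converge to
\[F_a=E,\qquad F_b=\Eb,\qquad F_c=u\Eb,\qquad F_d=v^{-1}E.\]
Since $u$ fixes $E$ and $v$ fixes $\Eb$, we have $\Delta(F_a,F_c)\Delta(F_b,F_d)>0$. The quotient in Lemma \ref{lem:shear} is bounded away from $0$, so also
\[\Delta(F_a,F_d)\Delta(F_b,F_c)>0.\]
This says that $vE$ is transverse to $E$ and that $u\Eb$ is transverse to $\Eb$. By Lemma \ref{lem:unipotent}(2), the triples $(F_a,F_b,F_c)=(E,\Eb,u\Eb)$ and $(F_a,F_b,F_d)=v^{-1}(vE,\Eb,E)$ are generic.

By (\ref{eq:neighbors}), the claim for the other two neighbors follows once $\rho_i(A)$ and $\rho_i(B)$ are known to subconverge in $PSL(n,\R)$. As $F_d$ is transverse to $E$, we can write $\xi_i(d)=u_i'\Eb$ for a convergent sequence of unipotent upper triangular matrices $u_i'$. The upper triangular matrix $\rho_i(A)$ sends $u_i\Eb$ to $u_i'\Eb$. Hence $(u_i')^{-1}\rho_i(A)u_i$ is diagonal, and its entries are the eigenvalues of $\rho_i(A)$. Their moduli are bounded away from $0$ and $\infty$, so $\rho_i(A)$ subconverges. The same argument with lower triangular matrices applies to $\rho_i(B)$, which fixes $\Eb$ and sends $\xi_i(d)$ to $\xi_i(c)$, because $F_c$ is transverse to $\Eb$.
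\end{proof}

\subsection{Proof of the entropy statement}

Fix $\rho$, and write $K=K(\rho)$ and $L=L(\rho)$. The following bound is uniform in the gluing parameters.

\begin{lem}\label{lem:sum}
For every $s>0$,
\[\sum_{[\alpha]}e^{-sw(\alpha)}\leq192(g-1)\Big(1+\frac1{sL}\Big),\]
where the sum is over the $\Gamma$-orbits of passages.
\end{lem}

\begin{proof}
Modulo $\Gamma$, there are $3g-3$ choices for $\ell$, then four choices for $T$, and then two choices for the fan containing $T'$. Fix these choices. Let $\alpha_q$ be the passage in which $T'$ is the $q$-th triangle of its fan, omitting the index, if any, for which $T'=T$. It suffices to prove that $\sum_qe^{-sw(\alpha_q)}\leq8+4/(sL)$.

Let $\langle Y\rangle$ be the stabilizer of $\ell$. Identify each component of $\partial\D\setminus\partial\ell$ with $\R$, so that $Y$ acts as translation by $2$ and the base of the $k$-th triangle has endpoints $k$ and $k+1$. We may assume that the base of $T$ has endpoints $0$ and $1$ in the first copy of $\R$. The geodesics crossing $\ell$ are now the pairs $(x,y)\in\R^2$. By Lemma \ref{lem:current}(2), the fundamental domain $\Phi=[0,2)\times\R$ has mass $\Lambda(Y)\geq L$. Let $\nu:=\mu|_\Phi/\Lambda(Y)$, a probability measure.

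Let $N_q(x,y)$ be the number of translates $(x+2k,y+2k)$, $k\in\Z$, that separate the two bases of $\alpha_q$. By Lemma \ref{lem:current}(1) and the invariance of $\mu$,
\[w(\alpha_q)\geq\int_\Phi N_q\,d\mu\geq L\int N_q\,d\nu.\]
Put $t:=0$ if $T$ and $T'$ are in the same fan, and $t:=y-x$ otherwise. In both cases, the $k$-th translate separates the bases whenever
\[1<x+2k<q-t\qquad\text{or}\qquad q-t+1<x+2k<0.\]
When $|q-t|>1$, one of these two intervals has length $|q-t|-1$. Hence
\[N_q(x,y)\geq\tfrac12\max\{0,|q-t|-3\}.\]
Summing separately over $q\geq t$ and $q<t$, we get a bound that is independent of $(x,y)$:
\[\sum_qe^{-sLN_q(x,y)}\leq2\Big(4+\sum_{j\geq1}e^{-sLj/2}\Big)\leq8+\frac4{sL}.\]
By Jensen's inequality, $e^{-sw(\alpha_q)}\leq\int e^{-sLN_q}\,d\nu$. Summing over $q$ gives the required estimate.
\end{proof}

The next inequality is of the same type as the systolic inequality of \cite{MZ}.

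\begin{thm}\label{thm:entropy}
For every $\rho\in Hit_n(S)$,
\[\htop(\rho)\leq\frac{6n^2}{K}\log\bigg(192(g-1)\Big(1+\frac KL\Big)\bigg).\]
\end{thm}

\begin{proof}
Define $s$ by $e^{sK}=192(g-1)(1+K/L)$. Then $sK>1$, so Lemma \ref{lem:sum} gives
\[\theta:=\sum_{[\alpha]:\,w(\alpha)\geq K}e^{-2sw(\alpha)}\leq e^{-sK}\cdot192(g-1)\Big(1+\frac1{sL}\Big)<1.\]
For each conjugacy class $[X]$ that is not a multiple of a curve of $\Pc$, choose a chain as in Proposition \ref{prop:chain}. Then $e^{-6s\Lambda(X)}\leq\prod_je^{-2sw(\alpha_j)}$. By Lemma \ref{lem:coding}, distinct classes give distinct sequences of orbits. So these classes contribute at most $\sum_{r\geq1}\theta^r<\infty$ to the series
\[Z:=\sum_{[X]}e^{-6s\Lambda(X)}.\]
The multiples of the curves of $\Pc$ contribute finitely many convergent geometric series. Thus $Z<\infty$. By (\ref{eq:compare}), at most $Ze^{6sn^2R}$ classes satisfy $l_\rho(X)<R$, and so $\htop(\rho)\leq6n^2s$.
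\end{proof}

Along an internal sequence, $L(\rho_i)$ is bounded away from $0$ by Definition \ref{def:internal}, and $K(\rho_i)\to\infty$ by Theorem \ref{thm:K}. Theorem \ref{thm:entropy} then gives $\htop(\rho_i)\to0$. This completes the proof of Theorem \ref{thm:main}.

\end{document}
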